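\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Defi}[The]{Definition}
\newtheorem{Exam}[The]{Example}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\lex{\mathrm{lex}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Jet schemes and canonical resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension and the largest irreducible components of the jet schemes of an arbitrary subscheme of a smooth variety in characteristic zero, for jets of suitably divisible order in sufficiently many variables. The dimension is equivalent to the resolution invariant of Abramovich, Temkin and W\l odarczyk, and the largest components are equivalent to their weighted center. Hence every variety is resolved, as a stack, by repeatedly blowing up the center given by its largest family of jets, and the dimension of the jet scheme drops at each step. We also recover the center from ordinary jets and their truncations. By the same method we prove that the invariant and the center of a complex ideal are preserved by bi-Lipschitz contact equivalence.
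\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subscheme of a smooth variety $Y$ of dimension $n$ in characteristic zero, with ideal $\fa$. Abramovich, Temkin and W\l odarczyk \cite{ATW}, and independently McQuillan \cite{McQ}, attach to each point $y\in X$ a sequence of rational numbers $\inv_y(\fa)=(a_1,\ldots,a_s)$ and a weighted center $(x_1^{a_1},\ldots,x_s^{a_s})$. The first entry is the order of $\fa$. The others are normalized orders of coefficient ideals on successive hypersurfaces of maximal contact, as in the first step of the algorithm of Bierstone and Milman \cite{BM}. Blowing up the center with the largest invariant, and repeating, gives a functorial resolution of singularities.

\vspace{3mm}

Our aim is to find this invariant and this center in the jet schemes of $X$. The model is the theorem of Musta\c t\u a \cite{Mus02}, which expresses the log canonical threshold through the dimensions of jet schemes, together with the correspondence between components of contact loci and divisorial valuations \cite{ELM}.

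\vspace{3mm}

In their study of quasi-ordinary surfaces, Cobo and Mourtada \cite{CM} set the goal of constructing resolutions from invariants of jet schemes. This has been done for special classes, such as plane branches \cite{LMR} and rational double points \cite{MP}. For general singularities, Bravo, Encinas and Pascual-Escudero \cite{BEP1,BEP2} recovered Hironaka's order function from the Nash multiplicities of arcs. There are two obstacles to using the largest components of the ordinary jet schemes as centers. They may ignore the singularity, since the jet schemes of a rational complete intersection are irreducible \cite{Mus01}. And the valuations which they define need not be monomial \cite{CM}.

\vspace{3mm}

In this paper we show that both obstacles disappear for jets in many variables. Let $X_{r,N}$ be the scheme of morphisms
\[\Spec k[t_1,\ldots,t_r]/(t_1,\ldots,t_r)^N\longrightarrow X.\]
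These are among the generalized jet schemes of \cite{Mus14}, where the problem of relating their dimensions to invariants of singularities is raised. We put
\[\ell(m)=\dim_k k[t_1,\ldots,t_r]/(t_1,\ldots,t_r)^m=\binom{m+r-1}{r}.\]
Let $(a_1,\ldots,a_s)$ be the largest value of the invariant on $X$, and suppose that all the $N/a_i$ are integers. The center defines a smooth closed subset $C_{r,N}\subset X_{r,N}$, given locally by
\[\ord(x_i\circ\gamma)\geq N/a_i,\qquad 1\leq i\leq s.\]

\begin{The}\label{ThA}
If $r>(n-1)(N-1)$, then
\[\dim X_{r,N}=n\,\ell(N)-\sum_{i=1}^s\ell(N/a_i),\]
and $C_{r,N}$ is the union of the irreducible components of $X_{r,N}$ of maximal dimension. Given $n$, $r$ and $N$, this dimension determines $(a_1,\ldots,a_s)$, and these components determine the weighted center.
\end{The}

A local version holds at every point (Theorem \ref{ThLoc}). The number of variables has to grow linearly with $N$ (Example \ref{ExSharp}). Combined with \cite{ATW}, the theorem gives a resolution procedure whose rule refers only to jet schemes.

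\begin{Cor}\label{CorRes}
Let $X\subset Y$ be reduced of pure codimension. Fix $N$ sufficiently divisible and $r>(n-1)(N-1)$. While $X$ is singular, blow up the weighted center defined by the components of $X_{r,N}$ of maximal dimension, and replace $X$ by its strict transform. Then the integer $\dim X_{r,N}$ decreases strictly at each step, and the process ends with a smooth substack of a smooth Deligne--Mumford stack.
\end{Cor}

Ordinary jets suffice if the total codimension is replaced by a finer datum. For an irreducible closed set $Z\subset X_{r,N}$, let $c_j(Z)$ be the number of conditions which $Z$ imposes on the coefficients of degree $j$ once those of lower degree are fixed (Definition \ref{Defc}).

\begin{The}\label{ThB}
Let $r\geq1$ be arbitrary, for instance $r=1$. Among the irreducible closed subsets $Z$ of $X_{r,N}$, the sequence $(c_{N-1}(Z),\ldots,c_0(Z))$ is lexicographically smallest exactly for the irreducible components of $C_{r,N}$.
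\end{The}

The proofs rest on a sequence of elementary divisors attached to a family of jets, which we call its type. We show that the center has the smallest type among all families, monomial or not. This also gives a formula for the invariant in terms of divisors over $Y$, parallel to the usual formula for the log canonical threshold (Corollary \ref{CorDiv}).

\vspace{3mm}

In another direction, the argument has a metric counterpart. Over $\C$, write $|\fa|$ for the maximum of the absolute values of a set of generators of $\fa$. Write $\asymp$ for equality up to bounded positive factors.

\begin{The}\label{ThC}
Let $h:(Y,y)\to(Y',y')$ be a germ of bi-Lipschitz homeomorphism between smooth complex varieties. Let $\fa$ and $\fa'$ be non-zero ideals vanishing at $y$ and $y'$, with $|\fa'|\circ h\asymp|\fa|$. Then $\inv_y(\fa)=\inv_{y'}(\fa')$. Moreover $h$ matches the two centers:
\[\max_i|x_i'\circ h|^{a_i}\asymp\max_i|x_i|^{a_i}.\]
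\end{The}

The bi-Lipschitz invariance of the order $a_1$, and that of the log canonical threshold, were known (see \cite{RT}, \cite{BF}).

\vspace{3mm}

We use the existence of the center and the drop of the invariant as results of \cite{ATW}; what is new is their description by jets. The encoding of a given weighted center by a space of jets appears in the work of Loizides and Meinrenken \cite{LM}. Each step of Corollary \ref{CorRes} uses the jets of the current transform, and we do not claim that all the exceptional divisors come from components over the original variety. The results fail in positive characteristic (Example \ref{Exp}).

\vspace{3mm}

The paper is organized as follows. Section \ref{Sec2} introduces jet schemes, and Section \ref{Sec3} recalls weighted centers. Section \ref{Sec4} contains the proofs of the theorems and some examples. Two technical proofs are postponed to Section \ref{Proofs}.

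\section{Jet schemes}\label{Sec2}

Throughout, $k$ is algebraically closed of characteristic zero, $Y$ is a smooth variety of dimension $n$, and $X\subset Y$ is a non-empty closed subscheme with ideal $\fa\neq0$.

Let $k[t]=k[t_1,\ldots,t_r]$ and $\fm=(t_1,\ldots,t_r)$. The functor $B\mapsto X(B[t]/\fm^N)$ on $k$-algebras is represented by a scheme of finite type $X_{r,N}$, whose formation commutes with \'etale base change (see \cite{Mus14}). The usual $m$-th jet scheme is $X_{1,m+1}$. We regard a jet as a homomorphism $\gamma$ from functions to truncated polynomials, and we agree that $\ord 0=N$. For $0\leq j\leq N$ there are truncation maps $\pi_j:Y_{r,N}\to Y_{r,j}$, where $Y_{r,1}=Y$ and $Y_{r,0}$ is a point.

Let $x_1,\ldots,x_n$ be \'etale coordinates on an open set $U\subset Y$. Then
\[U_{r,N}\simeq U\times(\fm/\fm^N)^n,\]
and the coefficients of $\gamma(x_1),\ldots,\gamma(x_n)$ are \'etale coordinates on $U_{r,N}$. In particular $Y_{r,N}$ is smooth of dimension $n\ell(N)$. Codimensions are always taken in the jet schemes of $Y$.

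\begin{Defi}\label{Defc}
For an irreducible closed set $Z\subset Y_{r,N}$ and $0\leq j<N$ we set
\[c_j(Z)=\codim\overline{\pi_{j+1}(Z)}-\codim\overline{\pi_j(Z)}.\]
Thus $\codim Z=\sum_jc_j(Z)$. We denote by $d_j=\ell(j+1)-\ell(j)$ the dimension of the space of forms of degree $j$ in $t$.
\end{Defi}

\section{Weighted centers}\label{Sec3}

In this section we recall the results of \cite{ATW} that we need, and we fix some notation.

A {\em weight} is a vector $w\in\Q^n$ with $w_1\geq\cdots\geq w_n\geq0$. Let $x=(x_1,\ldots,x_n)$ be coordinates at a closed point $y\in X$, that is, a regular system of parameters of $\mathcal O_{Y,y}$. For $g\in\mathcal O_{Y,y}$ with Taylor series $\sum g_\alpha x^\alpha$ we put
\[v_{x,w}(g)=\min\{\langle w,\alpha\rangle\ |\ g_\alpha\neq0\}.\]
The pair $(x,w)$ is {\em admissible} if $v_{x,w}(f)\geq1$ for all $f\in\fa_y$.

\begin{The}[\cite{ATW}; see also \cite{McQ}]\label{ThATW}\
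\begin{enumerate}
\item[(i)] Among the weights of the admissible pairs at $y$ there is a lexicographically smallest one,
\[w(y)=(1/a_1,\ldots,1/a_s,0,\ldots,0),\]
where $\inv_y(\fa)=(a_1,\ldots,a_s)$. All the admissible pairs $(x,w(y))$ define the same valuation $v_y$.
\item[(ii)] The function $w(y)$ takes finitely many values and is compatible with \'etale morphisms. The sets $\{y\ |\ w(y)\leq_\lex u\}$ are closed.
\item[(iii)] Let $w$ be its smallest value, attained on $W\subset X$. There is a filtration $(I_c)_{c\in\Q_{>0}}$ of $\mathcal O_Y$ by ideals with zero set $W$, such that for $y\in W$ and any admissible pair $(x,w)$ at $y$, the ideal $I_c$ is generated near $y$ by the monomials $x^\alpha$ with $\langle w,\alpha\rangle\geq c$.
\item[(iv)] Suppose that $X$ is reduced, of pure codimension and singular. The stack-theoretic weighted blowing up of this filtration is a smooth Deligne--Mumford stack, and the smallest weight of the strict transform of $X$ is $>_\lex w$. The construction applies to such stacks through \'etale charts, and after finitely many steps the strict transform is smooth.
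\end{enumerate}
\end{The}

A smaller weight means a larger invariant. The filtration in (iii) is the {\em center} of $X$. We say that coordinates $x$ at $y$ are {\em adapted} if $(x,w(y))$ is admissible.

\subsection{Definitions and notations}

For $m\in\Z_{\geq0}^n$ we set $\Phi(m)=\sum_{i=1}^n\ell(m_i)$.

\begin{Defi}\label{DefC}
Let $w$ be as in Theorem \ref{ThATW} (iii), and suppose that $Nw\in\Z^n$. We define
\[C_{r,N}=\{\gamma\in Y_{r,N}\ |\ \ord\gamma(I_c)\geq Nc\mbox{ for }0<c\leq1\}.\]
\end{Defi}

Since the weight $(1,\ldots,1)$ is always admissible, we have $w_i\leq1$. So in adapted coordinates $C_{r,N}$ is defined by $\ord\gamma(x_i)\geq Nw_i$ for $i\leq s$. It is locally the product of the smooth set $W$ with an affine space, and it lies in $X_{r,N}$ because $\fa\subset I_1$. Each of its irreducible components $C$ satisfies
\begin{equation}\label{eqC}
c_j(C)=d_j\cdot\sharp\{i\ |\ Nw_i>j\},\qquad\codim C=\Phi(Nw).
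\end{equation}

\begin{Lem}\label{LemRecover}
The set $C_{r,N}$ determines the center.
\end{Lem}

\begin{proof}
We have $W=\pi_1(C_{r,N})$. Let $y\in W$, and let $g\in\mathcal O_{Y,y}$ satisfy $v_y(g)<1$. Consider the jets centered on $W$ near $y$ with $\gamma(x_i)=b_it_1^{Nw_i}$ for $i\leq s$, and with $\gamma(x_i)$ constant for $i>s$. The coefficient of $t_1^{Nv_y(g)}$ in $\gamma(g)$ is the initial form of $g$ evaluated at $b$. This is a non-zero polynomial in $b$ with coefficients in $\mathcal O_{W,y}$. Hence, for $c\leq1$, the ideal $I_c$ consists exactly of the functions of order $\geq Nc$ along all the jets of $C_{r,N}$. These ideals generate the filtration, since $x_i\in I_{w_i}$ and $w_i\leq1$.
\end{proof}

\begin{Lem}\label{LemPhi}
If $r>(n-1)(N-1)$, then $\Phi$ is strictly increasing for the lexicographic order on the integer vectors $m$ with $N\geq m_1\geq\cdots\geq m_n\geq0$.
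\end{Lem}

\begin{proof}
Let $m'>_\lex m$, with the first difference at the index $i$. Then $m_i\leq N-1$ and
\[\Phi(m')-\Phi(m)\geq\ell(m_i+1)-n\,\ell(m_i).\]
If $m_i=0$ the right hand side is $1$. Otherwise $\ell(m_i+1)/\ell(m_i)=1+r/m_i>n$.
\end{proof}

\section{Jet schemes and weighted centers}\label{Sec4}

We begin with an overview of the section. A large family of jets can be moved in many directions, and this bounds how much the order of a function along the family can fall under differentiation. The type of the family records these bounds. We prove that the type bounds the codimension from below (Lemma \ref{LemCodim}), and that the weight of the center bounds the type from below (Proposition \ref{PropType}).

The second bound comes from the following statement. We formulate it abstractly because it is used again for Theorem \ref{ThC}. Its proof is left to Section \ref{Proofs}. We write $\partial_l=\partial/\partial x_l$.

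\begin{Pro}\label{PropKey}
Let $y\in X$ be a closed point, and let $s$ be the number of non-zero entries of $w=w(y)$. Let $(F^c)_{c\leq1}$ be a decreasing family of subsets of $\mathcal O_{Y,y}$, such that $\fa_y\subset F^1$ and such that $F^c$ contains no unit when $c>0$. Let $1\geq u_1\geq\cdots\geq u_n\geq0$. Suppose that for $0\leq i<s$ the following holds:
\begin{enumerate}
\item[$(D_i)$] if $x$ are coordinates at $y$ with $x_l\in F^{u_l}$ for $l\leq i$, then
\[\partial_lF^c\subset F^{c-\max(u_l,u_{i+1})}\quad\mbox{for all }c\leq1\mbox{ and }1\leq l\leq n.\]
\end{enumerate}
Then $(u_1,\ldots,u_s)\geq_\lex(w_1,\ldots,w_s)$, and in particular $u\geq_\lex w$. If the first $s$ entries of $u$ and $w$ agree, there are adapted coordinates with $x_l\in F^{w_l}$ for all $l\leq s$.
\end{Pro}

\subsection{The type of a family of jets}

Let $O$ be a discrete valuation ring containing $k$, with uniformizer $\tau$. Put $\bar O=O/\tau^N$, again with $\ord0=N$. Let $\gamma:\mathcal O_{Y,y}\to\bar O$ be a homomorphism of $k$-algebras, not necessarily local. The $\bar O$-module $D_\gamma=\Der_k(\mathcal O_{Y,y},\bar O)$ is free, and any coordinates $x$ at $y$ give it the basis $e_l=\gamma\circ\partial_l$.

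\begin{Defi}
Consider the submodule
\[\Lambda_\gamma=\{\delta\in D_\gamma\ |\ \ord\delta(g)\geq\ord\gamma(g)\mbox{ for all }g\in\mathcal O_{Y,y}\}.\]
The {\em type} of $\gamma$ is the vector $\rho$ with $N\geq\rho_1\geq\cdots\geq\rho_n\geq0$ and
\[D_\gamma/\Lambda_\gamma\simeq\bigoplus_{l=1}^nO/\tau^{\rho_l}.\]
\end{Defi}

\begin{Pro}\label{PropType}
Suppose that $\gamma(\fa_y)=0$. Let $\rho$ be the type of $\gamma$, and let $w=w(y)$ have $s$ non-zero entries. Then $(\rho_1,\ldots,\rho_s)\geq_\lex N(w_1,\ldots,w_s)$. In case of equality, there are adapted coordinates with $\ord\gamma(x_l)\geq Nw_l$ for all $l\leq s$.
\end{Pro}

\begin{proof}
We apply Proposition \ref{PropKey} to $F^c=\{g\ |\ \ord\gamma(g)\geq Nc\}$ and $u=\rho/N$. Only $(D_i)$ needs a proof. Let $x$ be coordinates with $\ord\gamma(x_l)\geq\rho_l$ for $l\leq i$. Let $Q_l$ be the submodule of $Q_0=D_\gamma/\Lambda_\gamma$ generated by $e_{l+1},\ldots,e_n$. We claim that
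\[Q_l\simeq\bigoplus_{j>l}O/\tau^{\rho_j}\qquad\mbox{for }0\leq l\leq i.\]
This holds for $l=0$. Suppose that it holds for $l-1$, so that $\tau^{\rho_l}$ kills $Q_{l-1}$. The linear form
\[D_\gamma\longrightarrow O/\tau^{\rho_l},\qquad\delta\longmapsto\delta(x_l),\]
vanishes on $\Lambda_\gamma$, because $\ord\gamma(x_l)\geq\rho_l$. It sends $e_l$ to $1$ and the other $e_j$ to $0$. Hence $Q_{l-1}=Oe_l\oplus Q_l$ with $Oe_l\simeq O/\tau^{\rho_l}$. The claim follows from the uniqueness of elementary divisors.

By the claim, $\tau^{\max(\rho_l,\rho_{i+1})}e_l\in\Lambda_\gamma$ for every $l$. Therefore
\[\ord\gamma(\partial_lg)\geq\ord\gamma(g)-\max(\rho_l,\rho_{i+1}),\]
which is $(D_i)$.
\end{proof}

Now let $Z\subset Y_{r,N}$ be an irreducible closed set, with function field $\kappa$. Choose a closed point $y\in\overline{\pi_1(Z)}$. The generic point of $Z$ gives a homomorphism $\mathcal O_{Y,y}\to\kappa[t]/\fm^N$. Let $O\subset\kappa(t)$ be the ring of the $\fm$-adic valuation, with $\tau=t_1$. The map $\kappa[t]/\fm^N\to\bar O$ is injective and preserves orders. We denote the composite by $\gamma_Z:\mathcal O_{Y,y}\to\bar O$.

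\begin{Lem}\label{LemCodim}
If $\rho$ is the type of $\gamma_Z$, then $c_j(Z)\geq d_j\cdot\sharp\{i\ |\ \rho_i>j\}$ for $0\leq j<N$. In particular $\codim Z\geq\Phi(\rho)$.
\end{Lem}

\begin{proof}
Write $\gamma=\gamma_Z$. A derivation $\xi\in\Der_k(\kappa)$ acts on $\kappa[t]/\fm^N$ coefficientwise and does not lower orders. Hence $\xi\circ\gamma\in\Lambda_\gamma$. In a basis $e_1,\ldots,e_n$ coming from coordinates, these elements form a $\kappa$-subspace
\[T\subset(\kappa[t]/\fm^N)^n,\]
which is the tangent space to $Z$ at its generic point. Let $T^j$ be the subspace of vectors of order $\geq j$. It is the kernel of the differential of $\pi_j|_Z$. By generic smoothness $\dim_\kappa T/T^j=\dim\overline{\pi_j(Z)}$, and so
\[c_j(Z)=nd_j-\dim_\kappa T^j/T^{j+1}.\]

Let $V_j$ be the image of $\Lambda_\gamma\cap\tau^jD_\gamma$ in $\tau^jD_\gamma/\tau^{j+1}D_\gamma=(\tau^jO/\tau^{j+1}O)^n$. In a suitable basis of $D_\gamma$ we have $\Lambda_\gamma=\bigoplus\tau^{\rho_i}\bar O$. So $V_j$ has dimension $b=\sharp\{i\ |\ \rho_i\leq j\}$ over the residue field of $O$. Hence the projection onto some $b$ of the $n$ coordinates is injective on $V_j$.

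The space $T^j/T^{j+1}$ embeds in $V_j$, and the coordinates of its elements are forms of degree $j$ in $\kappa[t]$. Thus $\dim_\kappa T^j/T^{j+1}\leq bd_j$, which is the first assertion. The second follows by summing over $j$.
\end{proof}

\subsection{The largest components}

Let $w$ be the smallest weight on $X$, and suppose that $m=Nw$ is integral. Let $Z\subset X_{r,N}$ be irreducible and closed, choose $y$ as above, and let $\rho$ be the type of $\gamma_Z$. Proposition \ref{PropType} gives
\[\rho\geq_\lex Nw(y)\geq_\lex m.\]
If $\rho=m$, then $y\in W$, and the equality case of that proposition puts the generic point of $Z$ in $C_{r,N}$. We have proved:
\begin{equation}\label{alt}
\mbox{either }\ \rho>_\lex m,\qquad\mbox{or }\ \rho=m\mbox{ and }Z\subset C_{r,N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThA}]
If $Z\not\subset C_{r,N}$, then (\ref{alt}) and Lemmas \ref{LemCodim} and \ref{LemPhi} give
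\[\codim Z\geq\Phi(\rho)>\Phi(m).\]
By (\ref{eqC}), the set $C_{r,N}$ has pure codimension $\Phi(m)$. This proves the formula and the description of the largest components. By Lemma \ref{LemPhi} the number $\Phi(m)$ determines $m$, and by Lemma \ref{LemRecover} the set $C_{r,N}$ determines the center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $C$ be a component of $C_{r,N}$. Suppose first that $\rho>_\lex m$, with the first difference at the index $i$, and put $j_0=\rho_i-1$. For $j>j_0$, the vectors $\rho$ and $m$ have the same number of entries $>j$. For $j=j_0$, the vector $\rho$ has at least $i$ such entries, and $m$ has fewer than $i$. By Lemma \ref{LemCodim} and (\ref{eqC}), we get $c_j(Z)\geq c_j(C)$ for $j>j_0$ and $c_{j_0}(Z)>c_{j_0}(C)$. So the sequence of $Z$ is lexicographically larger than that of $C$.

Otherwise $\rho=m$ and $Z\subset C_{r,N}$. Then $c_j(Z)\geq c_j(C)$ for all $j$. Equality holds for all $j$ exactly when $\dim Z=\dim C$, that is, when $Z$ is a component of $C_{r,N}$.
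\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRes}]
For a stack, dimensions and largest components of jet schemes are computed on an \'etale atlas. Let
\[w^{(0)}<_\lex w^{(1)}<_\lex\cdots<_\lex w^{(e)}\]
be the smallest weights in the finite sequence of Theorem \ref{ThATW} (iv). Take $N$ such that all the $Nw^{(i)}$ are integral. All the ambient stacks have dimension $n$. By Theorem \ref{ThA}, at the $i$-th step the largest components define the center of that sequence, and the jet scheme has dimension $n\ell(N)-\Phi(Nw^{(i)})$. These numbers decrease strictly by Lemma \ref{LemPhi}.
\end{proof}

The same argument describes the jets with a fixed center.

\begin{The}\label{ThLoc}
Let $y\in X$ be any closed point, with $\inv_y(\fa)=(a_1,\ldots,a_s)$. Suppose that the $N/a_i$ are integers and that $r>(n-1)(N-1)$. Then the fiber of $X_{r,N}$ over $y$ has a unique irreducible component of maximal dimension. In adapted coordinates it is defined by $\ord\gamma(x_i)\geq N/a_i$ for $i\leq s$, and its dimension is
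\[n(\ell(N)-1)-\sum_{i=1}^s(\ell(N/a_i)-1).\]
\end{The}

\begin{proof}
Let $C$ be the set of jets centered at $y$ which satisfy these inequalities. It is an affine space contained in $X_{r,N}$, and it depends only on $v_y$. Its codimension in $Y_{r,N}$ is $\Phi(m^+)$, where $m^+=(N/a_1,\ldots,N/a_s,1,\ldots,1)$. Let $Z$ be an irreducible closed subset of the fiber which is not contained in $C$. By Proposition \ref{PropType} its type is $>_\lex m^+$. Hence $\codim Z>\Phi(m^+)$ by Lemmas \ref{LemCodim} and \ref{LemPhi}.
\end{proof}

\subsection{Comparison with the log canonical threshold}

Let $E$ be a prime divisor on a smooth birational model $\mu:\widetilde Y\to Y$. Let $\rho_1(E)\geq\cdots\geq\rho_n(E)$ be the orders of the elementary divisors of
\[T_{\widetilde Y}(-\log E)\longrightarrow\mu^*T_Y\]
at the generic point of $E$. Their sum is the log discrepancy $A(E)$. So the log canonical threshold of $\fa$ at $y$ is the minimum of $\sum_i\rho_i(E)/\ord_E(\fa)$, over the divisors with $\ord_E(\fa)>0$ whose center contains $y$. The resolution invariant is obtained by minimizing the same vectors for the lexicographic order.

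\begin{Cor}\label{CorDiv}
Over the same divisors,
\[w(y)=\min\nolimits_\lex\frac{\rho(E)}{\ord_E(\fa)}.\]
The minimum is attained exactly when $\ord_E$ is proportional to $v_y$.
\end{Cor}

\begin{proof}
Put $N=\ord_E(\fa)$ and $O=\mathcal O_{\widetilde Y,E}$, and let $\gamma:\mathcal O_{Y,y}\to\bar O$ be the natural map. Logarithmic vector fields do not lower $\ord_E$, so they map into $\Lambda_\gamma$. Hence the type of $\gamma$ is at most $\rho(E)$ entry by entry. Proposition \ref{PropType} gives $\rho(E)\geq_\lex Nw$, where $w=w(y)$.

If equality holds, there are adapted coordinates with $\ord_E(x_i)\geq Nw_i$ for $i\leq s$, while $A(E)=\sum Nw_i$. Then $E$ is a log canonical place of the normal crossing divisor $x_1\cdots x_s=0$, with $\ord_E(x_i)=Nw_i$. Such places are monomial, so $\ord_E=Nv_y$.

Conversely, suppose that $\ord_E=Nv_y$. Then the forms $dx_i/x_i$ for $i\leq s$ and $dx_i$ for $i>s$ are a basis of the logarithmic forms at the generic point of $E$. Hence $\rho(E)=Nw$.
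\end{proof}

\subsection{Bi-Lipschitz invariance}\label{SubLip}

Let $k=\C$, and let $h:(Y,y)\to(Y',y')$ be a germ of bi-Lipschitz homeomorphism. Fix coordinates $x$ at $y$ and a non-zero weight $u$ with $u_1\leq1$. Put
\[\nu=\nu_{x,u}=\max_{u_l>0}|x_l|^{1/u_l}.\]
If $v_{x,u}(g)\geq c>0$, then $g$ lies in an ideal generated by finitely many monomials of weight $\geq c$. Hence
\begin{equation}\label{eqnu}
|g|=O(\nu^c)\quad\mbox{near }y.
\end{equation}
For $c>0$ we set
\[F^c=\{g\in\mathcal O_{Y',y'}\ |\ |g\circ h|=O(\nu^c)\mbox{ near }y\},\]
and for $c\leq0$ we set $F^c=\mathcal O_{Y',y'}$. When $c>0$, the set $F^c$ contains no unit. The next lemma takes the place of the argument with elementary divisors. It is proved in Section \ref{Proofs}.

\begin{Lem}\label{LemLip}
If $u_{i+1}>0$, then the family $(F^c)$ satisfies $(D_i)$ at $y'$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{ThC}]
Let $w$ and $w'$ be the weights of $\fa$ at $y$ and of $\fa'$ at $y'$, and let $x$ be adapted coordinates at $y$. For a rational number $0<\eta\leq1$, put $u_l=\max(w_l,\eta)$. The pair $(x,u)$ is admissible, so $|\fa'|\circ h=O(\nu_{x,u})$ by (\ref{eqnu}). Thus $\fa'_{y'}\subset F^1$. By Lemma \ref{LemLip} and Proposition \ref{PropKey} we get $u\geq_\lex w'$.

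Suppose that $w<_\lex w'$, with the first difference at the index $j$. Taking $\eta<w'_j$ gives $u<_\lex w'$, a contradiction. So $w\geq_\lex w'$, and by symmetry $w=w'$.

Now take $u=w$. Lemma \ref{LemLip} still gives $(D_i)$ for $i<s$. By the equality case of Proposition \ref{PropKey}, there are adapted coordinates $x'$ at $y'$ with $\nu_{x',w}\circ h=O(\nu_{x,w})$. By (\ref{eqnu}), a change of adapted coordinates changes these functions only by bounded factors. The reverse inequality therefore follows by symmetry.
\end{proof}

\begin{Rem}
The theorem applies at every point near $y$. So $h$ preserves the whole stratification by the invariant.
\end{Rem}

\subsection{Examples}

\begin{Exam}
The quasi-ordinary surface $z^3=x_1^3x_2^2$, whose first ordinary jet schemes are computed in \cite{CM}, has center $(z^3,x_1^5,x_2^5)$. For $N=15$ and $r\geq29$, the largest component of $X_{r,N}$ is given by $z\in\fm^5$ and $x_1,x_2\in\fm^3$. Its codimension is $\binom{r+4}{4}+2\binom{r+2}{2}$.
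\end{Exam}

\begin{Exam}
The threefold $xy=z^2+u^d$, with $d\geq2$, has a rational singularity. By \cite{Mus01}, the scheme $X_{1,N}$ is irreducible of dimension $3N$ for every $d$. The invariant is $(2,2,2,d)$. So for $2d\,|\,N$ and $r>3(N-1)$ we have
\[\dim X_{r,N}=4\ell(N)-3\ell(N/2)-\ell(N/d),\]
which detects $d$.
\end{Exam}

\begin{Exam}\label{ExSharp}
Let $\fa=(xy^2)$ and $N=3m$. The set $C_{r,N}$ is given by $x,y\in\fm^m$ and has codimension $2\ell(m)$. The jets with $x\in\fm^{m-2}$ and $y\in\fm^{m+1}$ also lie in $X_{r,N}$. They have codimension
\[\ell(m-2)+\ell(m+1)\leq(\lambda^{-2}+\lambda)\,\ell(m),\qquad\lambda=1+r/m.\]
This is less than $2\ell(m)$ for $1<\lambda\leq3/2$. So the conclusion of Theorem \ref{ThA} fails for $1\leq r\leq N/6$.
\end{Exam}

\begin{Exam}\label{Exp}
In characteristic $p$, consider the inseparable umbrella $f=z^p+xy^p$, with the center $(z^p,x^{p+1},y^{p+1})$ (see \cite{AT} for $p=2$). Let $N=2p(p+1)$. The jets
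\[x=\xi-u^p,\qquad z=\zeta+uy,\qquad u\in\fm,\quad\xi,y\in\fm^{2p},\quad\zeta\in\fm^{2(p+1)},\]
satisfy $f=\zeta^p+\xi y^p=0$. They form an irreducible family which strictly contains the jets of the center. So the center does not give an irreducible component, for any $r$.
\end{Exam}

\section{Technical results and proofs}\label{Proofs}

In this section we prove Proposition \ref{PropKey} and Lemma \ref{LemLip}. The first proof uses the classical idea of maximal contact: suitable derivatives of elements of $\fa$ are adapted coordinates.

\begin{Lem}\label{LemMon}
Let $x$ be adapted coordinates at $y$, let $w=w(y)$, and let $0\leq i<s$. Then some $f\in\fa_y$ has a monomial $x^\alpha$ in its Taylor series such that
\begin{enumerate}
\item[(i)] $\langle w,\alpha\rangle=1$;
\item[(ii)] $\alpha_l=0$ whenever $w_l<w_{i+1}$;
\item[(iii)] $\alpha_j>0$ for some $j>i$.
\end{enumerate}
\end{Lem}

\begin{proof}
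Suppose not. For a small rational number $\epsilon>0$, define
\[w_l'=\begin{cases}
w_l&\mbox{if }l\leq i,\\
w_l-\epsilon^2&\mbox{if }l>i\mbox{ and }w_l=w_{i+1},\\
w_l+\epsilon&\mbox{if }w_l<w_{i+1}.
\end{cases}\]
For small $\epsilon$ this is a weight, and $w'<_\lex w$.

By Dickson's lemma, the set of exponents which occur in elements of $\fa_y$ has finitely many minimal elements for the product order. Let $\alpha$ be one of them. If $\langle w,\alpha\rangle>1$, then $\langle w',\alpha\rangle\geq1$ for small $\epsilon$. If $\langle w,\alpha\rangle=1$, then by assumption $x^\alpha$ either involves no variable whose weight was lowered, or involves one whose weight was raised. Again $\langle w',\alpha\rangle\geq1$ for small $\epsilon$. So $(x,w')$ is admissible, which contradicts the minimality of $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropKey}]
Let $0\leq i<s$. Suppose that $u_l=w_l$ for $l\leq i$, and that we have adapted coordinates with $x_l\in F^{w_l}$ for $l\leq i$. For $i=0$ any adapted coordinates will do. It is enough to show that $u_{i+1}\geq w_{i+1}$, and that in case of equality the same situation can be reached for $i+1$.

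Take $f$, $\alpha$ and $j$ from Lemma \ref{LemMon}, and put $b=\sum_{l>i}\alpha_l>0$. Then $w_j=w_{i+1}$ and
\[1=\sum_{l\leq i}\alpha_lw_l+b\,w_{i+1}.\]
Applying $(D_i)$ repeatedly to $f\in F^1$, we get $\partial^\alpha f\in F^{b(w_{i+1}-u_{i+1})}$. As the characteristic is zero, $\partial^\alpha f$ is a unit. Hence $u_{i+1}\geq w_{i+1}$.

Suppose that equality holds. Let $\beta$ be obtained from $\alpha$ by lowering $\alpha_j$ by one, and put $g=\partial^\beta f$. Then $g\in F^{w_j}$ by $(D_i)$. Also $v_{x,w}(g)\geq w_j>0$, and $\partial_jg$ is a unit. So replacing $x_j$ by $g$ gives new coordinates $x'$, with $v_{x,w}\geq v_{x',w}$.

In the completion, write $g=ex_j+g_0$, where $e$ is a unit and $g_0$ does not involve $x_j$. All the monomials of $g_0$ have weight $\geq w_j$. Hence $x_j=e^{-1}(g-g_0)$ satisfies $v_{x',w}(x_j)\geq w_j$. Therefore $v_{x',w}=v_{x,w}$, and $x'$ is adapted. Exchanging the indices $j$ and $i+1$, which have the same weight, completes the step.
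\end{proof}

For Lemma \ref{LemLip} we need a quantitative form of invariance of domain. Its proof is the standard one through Borsuk's theorem (see \cite{Dei}).

\begin{Lem}\label{LemBorsuk}
Let $\varphi$ be a continuous map from the closed ball $\{|z|\leq R\}\subset\R^d$ to $\R^d$. Let $\delta>0$, and suppose that $|\varphi(z)-\varphi(z')|>\delta$ whenever $|z-z'|=R$. Then the image of $\varphi$ contains the closed ball of radius $\delta$ around $\varphi(0)$.
\end{Lem}

\begin{proof}
For $|z|=R$ and $0\leq\theta\leq1$, put
\[H_\theta(z)=\varphi\Big(\frac{z}{1+\theta}\Big)-\varphi\Big(\frac{-\theta z}{1+\theta}\Big).\]
This never vanishes. The map $H_1$ is odd, so it has odd degree by Borsuk's theorem. The same then holds for $H_0=\varphi-\varphi(0)$. Since $|H_0|>\delta$ on the sphere, $H_0-e$ also has odd degree when $|e|\leq\delta$. So $\varphi$ takes the value $\varphi(0)+e$.
\end{proof}

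\begin{proof}[Proof of Lemma \ref{LemLip}]
Let $x'$ be coordinates at $y'$ with $x'_l\in F^{u_l}$ for $l\leq i$. We use $x$ and $x'$ to identify both germs with $(\C^n,0)$. Let $L$ be a bi-Lipschitz constant of $h=(h_1,\ldots,h_n)$. By hypothesis
\begin{equation}\label{eqslab}
|h_l|=O(\nu^{u_l})\qquad\mbox{for }l\leq i.
\end{equation}
Put $\hat u_l=\max(u_l,u_{i+1})>0$. Let $p$ be near $0$, with $\epsilon=\nu(p)>0$, and consider the polydisc
\[\Delta=\{q\ |\ |q_l-h_l(p)|\leq\epsilon^{\hat u_l}\mbox{ for all }l\}.\]
We claim that $\nu(h^{-1}(q))=O(\epsilon)$ for $q\in\Delta$. Here and below the constants do not depend on $p$ or $q$.

The claim implies the lemma. Indeed, if $g\in F^c$ with $c>0$, then $|g|=O(\epsilon^c)$ on $\Delta$. Cauchy's inequality gives $|\partial_lg(h(p))|=O(\epsilon^{c-\hat u_l})$. Since $\{\nu>0\}$ is dense, $\partial_lg\in F^{c-\hat u_l}$. For $c\leq0$ there is nothing to prove.

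We now prove the claim. Let $i_1<\cdots<i_b$ be the indices $j$ with $\hat u_j>\hat u_{j+1}$, and let $i_0=0$. All of them are $\leq i$. Put $\sigma_a=\hat u_{i_a+1}$, so that $\sigma_0>\cdots>\sigma_b>0$. Let $\pr_a$ be the projection onto the coordinates of index $>i_a$. Starting from $p_{b+1}=p$, we construct points $p_b,\ldots,p_0$ with
\[\nu(p_a)=O(\epsilon),\qquad|p_a-p|=O(\epsilon^{\sigma_b}),\qquad\pr_ah(p_a)=\pr_aq.\]
Then $p_0=h^{-1}(q)$, and the claim follows.

Suppose that $p_{a+1}$ has been constructed. There is a constant $K>0$ with
\begin{equation}\label{eqK}
|\pr_a(q-h(p_{a+1}))|\leq K\epsilon^{\sigma_a}.
\end{equation}
For $a=b$ this follows from the definition of $\Delta$. For $a<b$, the coordinates of index $>i_{a+1}$ of $q$ and $h(p_{a+1})$ agree. Those of index $i_a<l\leq i_{a+1}$ are $O(\epsilon^{\sigma_a})$ for both points, by (\ref{eqslab}), because $u_l=\hat u_l=\sigma_a$.

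Put $R=2LK\epsilon^{\sigma_a}$, and define
\[\varphi(z)=\pr_ah\big(p_{a+1}+(0,z)\big),\qquad z\in\C^{n-i_a},\quad|z|\leq R.\]
For $l>i_a$ we have $u_l\leq\sigma_a$, so $\nu=O(\epsilon)$ at all the points $p_{a+1}+(0,z)$. If $a\geq1$, then (\ref{eqslab}) shows that the first $i_a$ coordinates of their images are $O(\epsilon^{\sigma_{a-1}})=o(R)$. If $a=0$, there are no such coordinates. Hence, for $|z-z'|=R$ and $p$ close enough to $0$,
\[|\varphi(z)-\varphi(z')|\geq R/L-o(R)>K\epsilon^{\sigma_a}.\]
By (\ref{eqK}) and Lemma \ref{LemBorsuk}, there is $z$ with $\varphi(z)=\pr_aq$. We take $p_a=p_{a+1}+(0,z)$.
\end{proof}

\end{document}
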